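\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newtheorem{construction}[thm]{Construction}
\newtheorem{claim}{Claim}[section]
\newenvironment{proofclaim}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\E}{\mathbb{E}}

\title{Lower bounds for ordered Ramsey numbers of bounded-degree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
This paper establishes two lower bounds for ordered graphs of bounded degree.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item For every $k\geq3$, some ordered disjoint union of triangles $H$ with
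interval chromatic number at most $k$ satisfies
\[
R_<(H,K_n)\geq n^{\Omega(k^{1/3})}
\]
for all large $n$. Triangles can be replaced by cycles of any fixed length.
\item Let $D(\Delta,k)$ be the least $D$ such that each ordered graph with
maximum degree at most $\Delta$ and interval chromatic number at most $k$
appears in all orderings of some $D$-degenerate graph. For every fixed
$k\geq2$,
\[
\log D(\Delta,k)=\Theta\bigl(\Delta^{k-2}\log\Delta\bigr),
\]
and for every fixed $\Delta\geq3$ the growth in $k$ is doubly exponential.
This answers a question of Gishboliner and Li.
\end{enumerate}
\end{abstract}

\section{Introduction}

The vertex set of an \defn{ordered graph} is linearly ordered, and a copy of
one ordered graph in another must respect the two orders. The \defn{ordered
Ramsey number} $R_<(H,H')$ is the least $N$ for which a red $H$ or a blue $H'$
appears however the edges of the ordered $K_N$ are colored red and blue. We
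write $\chi_<(H)$ for the \defn{interval chromatic number} of $H$, the fewest
intervals into which $V(H)$ can be cut so that no interval spans an edge.
Logarithms are binary unless written $\ln$.

The foundational papers on these numbers are by Balko, Cibulka, Kr\'al and
Kyn\v{c}l~\cite{BCKK} and by Conlon, Fox, Lee and Sudakov~\cite{CFLS}. Later
developments can be found in the survey~\cite{Balko} and
in~\cite{GKL,Li}. Our starting point is a theorem of Gishboliner and
Li~\cite{GL}, which bounds $R_<(H,K_n)$ by a power of $n$ whose exponent
depends only on the maximum degree and the interval chromatic number of $H$.
The exponent they obtain is doubly exponential. We ask how much of this growth
is necessary, first for the exponent itself and then for the parameter from
which it is derived.

\subsection{Bounds on \texorpdfstring{$R_<(H,K_n)$}{R(H,Kn)}}

For a fixed ordered graph $H$, put
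\[
\theta(H)=\limsup_{n\to\infty}\frac{\log R_<(H,K_n)}{\log n},
\]
and let $f(\Delta,k)$ be the supremum of $\theta(H)$ over all $H$ with
$\Delta(H)\leq\Delta$ and $\chi_<(H)\leq k$. The theorem of Gishboliner and
Li~\cite[Theorem~1.4]{GL} gives
\begin{equation}\label{eq:f-upper}
f(\Delta,k)\leq k(k-1)(6\Delta)^{(2\Delta)^{k-2}}
\end{equation}
for $k\geq2$. As they point out, the work of Janzer, Janzer, Magnan and
Methuku~\cite{JJMM} yields $f(\Delta,2)\leq\Delta$. Random graphs avoiding
$K_{\Delta,\Delta}$ show that $f(\Delta,k)\geq\Delta/2$, which says nothing
about the role of $k$.

The known results on related problems suggest that this role is small. For
unordered graphs, Alon, Krivelevich and Sudakov~\cite{AKS} bounded the
exponent in terms of $\Delta$ alone. In the diagonal ordered problem,
$R_<(H,H)\leq|H|^{O(\Delta\log k)}$ by~\cite{CFLS}. For an ordered forest $F$,
applying \cite[Theorem~1.1]{GL} to $K_n$ gives
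\begin{equation}\label{eq:forest}
\theta(F)\leq1+\log|F|.
\end{equation}
We show that $f$ nevertheless grows at least polynomially with $k$, already
for $\Delta=2$. We know of no earlier polynomial lower bound for any fixed
$\Delta$.

Let $k\geq g\geq3$. Call an ordered graph \defn{$(k,g)$-jumbled} if it has
intervals $I_1<\dots<I_k$ such that, for every sequence $i_1,\dots,i_g$ of
distinct indices, there is a cycle $v_1\dots v_g$ with $v_j\in I_{i_j}$ for
all $j$. Using a separate cycle for each sequence, we get a $2$-regular
$(k,g)$-jumbled graph with interval chromatic number at most $k$.

\begin{thm}\label{thm:cycles}
For every $g\geq3$ there is $c>0$ such that, for all $k\geq g$, every
$(k,g)$-jumbled ordered graph $H$ satisfies
\[
R_<(H,K_n)\geq n^{ck^{1/3}}
\]
for all sufficiently large $n$. In particular, $f(2,k)=\Omega(k^{1/3})$.
\end{thm}

For the $2$-regular examples just described, polynomial growth is the truth.
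This is a quick consequence of a theorem of Klazar and Marcus~\cite{KM}.

\begin{prop}\label{prop:upper}
Let $k\geq2$, and suppose that $V(H)$ splits into $k$ intervals, none of which
contains two vertices from the same component of $H$. Then
$R_<(H,K_n)=O_H\bigl(n^{\binom k2}\bigr)$.
\end{prop}

Theorem~\ref{thm:cycles} also shows that the logarithmic
bound~\eqref{eq:forest} is special to forests.

\begin{cor}\label{cor:dichotomy}
Fix an unordered graph $F$, and let $H$ be a uniformly random ordering of $j$
disjoint copies of $F$. If $F$ is a forest, then $\theta(H)=O(\log j)$.
Otherwise $\theta(H)\geq j^{\Omega(1)}$ with probability tending to $1$ as
$j\to\infty$.
\end{cor}

The red graph in the proof of Theorem~\ref{thm:cycles} lives on the leaves of
a tree of depth $t$. No $g$-cycle passes through $g$ different children of one
node, so only $O(g)$ intervals of a jumbled graph can branch at any node. By
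itself, this allows exponentially many intervals in terms of $t$. The new step
is to sparsify the graph at random at every depth, deleting whole blocks of
edges. The nodes that contain intervals then form a tree of size $O(t^{3/2})$,
while the independence number stays small. The pairing of jumbled graphs with
lexicographic products goes back to~\cite{BCKK,CFLS}. We also use Erd\H{o}s's
graphs without short cycles~\cite{Erdos}, and we place one such graph at random
many times, in the spirit of Alon and R\"odl~\cite{AR}.

We do not determine $f$. We have not been able to improve~\eqref{eq:f-upper}
in general, so a wide gap remains.

\begin{que}
Is $f(\Delta,k)$ bounded by a polynomial in $\Delta$ and $k$? Is
$f(2,k)=\Theta(k^{1/3})$?
\end{que}

\subsection{Bounds on \texorpdfstring{$D(\Delta,k)$}{D(Delta,k)}}

The proof of~\eqref{eq:f-upper} passes to an unordered graph $G$ all of whose
orderings contain $H$, so that $R_<(H,K_n)\leq R(G,K_n)$. Graphs with such an
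ordering property have long been studied; see~\cite{NR,RW}. The discovery
in~\cite{GL} is that $G$ can be taken to have bounded degeneracy. Let
$D(\Delta,k)$ be the least $D$ such that a $D$-degenerate $G$ exists for every
$H$ with $\Delta(H)\leq\Delta$ and $\chi_<(H)\leq k$. Gishboliner and Li proved
that
\begin{equation}\label{eq:D-upper}
D(\Delta,k)\leq k(6\Delta)^{(2\Delta)^{k-2}},
\end{equation}
and asked for the asymptotic growth of $D(\Delta,k)$~\cite[Question~1.6]{GL}.
Our second result is that their bound has the correct shape. Put
\begin{equation}\label{eq:M}
M=M(\Delta,k)=
\begin{cases}
\lfloor\Delta/2\rfloor^{k-2}&\text{if }\Delta\geq4,\\
2^{\lceil k/2\rceil-1}&\text{if }\Delta=3.
\end{cases}
\end{equation}

\begin{thm}\label{thm:degeneracy}
For all integers $\Delta,k\geq3$,
\[
\log D(\Delta,k)\geq\frac{M\log\Delta}{10^4k}.
\]
\end{thm}

Taking $H=K_{\Delta,\Delta}$ shows that $D(\Delta,k)\geq\Delta$ for $k\geq2$.
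Together with Theorem~\ref{thm:degeneracy} and~\eqref{eq:D-upper}, this gives
\[
\log D(\Delta,k)=\Theta_k\bigl(\Delta^{k-2}\log\Delta\bigr)
\qquad\text{for each fixed }k\geq2,
\]
and, with absolute implied constants,
\[
\log\log D(\Delta,k)=\Theta(k\log\Delta)\qquad\text{for all }\Delta,k\geq3.
\]

The theorem also marks the limit of the reduction to unordered graphs. A graph
$G$ of degeneracy $D$ has a subgraph of minimum degree $D$, so the usual
deletion argument gives $R(G,K_n)\geq n^{D/2-o(1)}$. Hence no choice of $G$,
and no improvement in unordered Ramsey theory, can bring the exponent obtained
by this reduction below doubly exponential when $\Delta\geq3$.

To prove Theorem~\ref{thm:degeneracy}, we sort the vertices of a degenerate
graph according to the relative order of the vertices that can be reached from
them by following edges backwards. A copy of $H$ must then encode a great deal
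of order information in a few edge labels. We choose $H$ so that this
information sits at a random scale, where the labels cannot see it. Multiscale
constructions were used against other ordering problems by Charikar,
Makarychev and Makarychev~\cite{CMM} and by Fox, He and Wigderson~\cite{FHW},
and the martingale estimate that we need is a standard one.

\begin{que}
Is $D(2,k)$ bounded by a polynomial in $k$?
\end{que}

\section{Proof of Theorem~\ref{thm:cycles}}

Fix integers $g\geq3$ and $s\geq8g$, and let $m$ be sufficiently large in terms
of them. Put
\[
t=s^2,\qquad q=m^s,\qquad\rho=m^{-1/s}.
\]
In this section a \defn{word} is a sequence of at most $t$ letters from $[m]$.
We write $u_i$ for the $i$th letter of $u$ and $u|_\ell$ for its prefix of
length $\ell$. Two distinct words of equal length \defn{split at $i$} if $i$ is
the first position in which they differ.

\begin{construction}\label{con:tree}
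Suppose we are given a graph $R$ on $[m]\times[q]$, maps
$\lambda_1,\dots,\lambda_t\colon[m]^t\to[q]$, and a graph $\Gamma_\ell$ on
$[m]^\ell$ for each $\ell\in[t]$. Two words $u,v\in[m]^\ell$ that split at $i$
are \defn{linked} if $u|_j$ and $v|_j$ are adjacent in $\Gamma_j$ for all
$i\leq j\leq\ell$.

The graph $G$ has vertex set $[m]^t$, ordered lexicographically. Two vertices
$x,x'$ that split at $i$ are adjacent if they are linked and the pairs
$(x_i,\lambda_i(x))$ and $(x'_i,\lambda_i(x'))$ are adjacent in $R$.
\end{construction}

\begin{lem}\label{lem:host}
The ingredients of Construction~\ref{con:tree} can be chosen so that
\begin{enumerate}
\item $G$ is not $(10gs^3,g)$-jumbled;
\item $\alpha(G)<m^{21gs}$.
\end{enumerate}
\end{lem}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Let $s=\lfloor(k/(10g))^{1/3}\rfloor$. If $s<8g$, then $k$ is bounded in terms
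of $g$, and the trivial bound $R_<(H,K_n)\geq n$ suffices. Otherwise, given a
large $n$, take $m=\lfloor n^{1/(21gs)}\rfloor$ and the graph $G$ of
Lemma~\ref{lem:host}. Color its edges red and its non-edges blue. There is no
blue $K_n$ by Item~2. A red copy of $H$ would make $G$ a $(k,g)$-jumbled graph,
and hence a $(10gs^3,g)$-jumbled one, contrary to Item~1. Therefore
\[
R_<(H,K_n)>m^{s^2}\geq n^{s/(22g)}.\qedhere
\]
\end{proof}

We begin the proof of Lemma~\ref{lem:host} by choosing $R$ and the maps
$\lambda_i$. Put $q_0=q^{1-1/(4g)}$. ``With high probability'' refers to the
limit $m\to\infty$.

\begin{lem}\label{lem:labels}
There are $R$ and $\lambda_1,\dots,\lambda_t$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $R$ has no cycle of length $g$, and it has an edge between any two
disjoint vertex sets of size at least $q_0$.
\item For every set $X\subseteq[m]^t$ of size $q$, fewer than $16gs$ indices
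$i$ satisfy $|\lambda_i(X)|<q_0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), take a random graph on $2mq$ vertices with edge probability
$p=(mq)^{-1+1/(2g)}$. The expected number of $g$-cycles is at most
$2^g(mq)^{1/2}$. As $mq=q^{1+1/s}$ and $s\geq8g$, we have
$pq_0\geq q^{1/(8g)}$. So, writing $y=\lceil q_0\rceil$, the probability that
some two disjoint $y$-sets have no edge between them is at most
$(2mq)^{2y}e^{-py^2}=o(1)$. Take an outcome with no such pair and with at most
$mq$ cycles of length $g$. Delete $mq$ vertices, including one from each of
these cycles.

For (b), choose all values $\lambda_i(x)$ independently and uniformly. For
fixed $X$ and $i$, the probability that $|\lambda_i(X)|<q_0$ is at most
$2^q(q_0/q)^q\leq q^{-q/(8g)}$. The probability that this happens for $16gs$
given indices is therefore at most $q^{-2sq}=m^{-2tq}$. There are at most
$2^tm^{tq}$ choices for $X$ and the indices, so (b) holds with high
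probability.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:host}]
Fix $R$ and $\lambda_1,\dots,\lambda_t$ as in Lemma~\ref{lem:labels}. Let
$\Gamma_1,\dots,\Gamma_t$ be independent random graphs with edge probability
$\rho$. We show that each item holds with high probability.

For Item~1, call a set $T$ of nonempty words a \defn{clique tree} if it is
closed under taking nonempty prefixes and, for each $\ell$, its words of length
$\ell$ form a clique in $\Gamma_\ell$. Put $b=t(4s+1)\leq5s^3$.

\begin{claim}\label{claim:tree}
With high probability, every clique tree has fewer than $b$ words.
\end{claim}

\begin{proofclaim}
Deleting a longest word from a clique tree leaves a clique tree, so it is
enough to rule out clique trees with exactly $b$ words. List the words of a
prefix-closed set in order of length. Each arises by appending a letter to an
earlier word or to the empty word, so there are at most $(bm)^b$ such sets of
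size $b$. Suppose one of them has $w_\ell$ words of length $\ell$. By
convexity,
\[
\sum_{\ell=1}^t\binom{w_\ell}{2}\geq t\binom{4s+1}{2}=2sb,
\]
so it is a clique tree with probability at most $\rho^{2sb}=m^{-2b}$. The
union bound gives $(b/m)^b=o(1)$.
\end{proofclaim}

Assume the conclusion of Claim~\ref{claim:tree}, and suppose that intervals
$I_1<\dots<I_k$ witness that $G$ is $(k,g)$-jumbled, where $k=10gs^3\geq2gb$.
Let $z^{(i)}$ be the longest common prefix of the words in $I_i$, and let $T$
be the set of nonempty prefixes of $z^{(1)},\dots,z^{(k)}$. Two distinct words
of $T$ with the same length $\ell$ are prefixes of $z^{(i)}$ and $z^{(j)}$ for
some $i\neq j$. There is an edge of $G$ between $I_i$ and $I_j$, and its ends
are linked, so the two words are adjacent in $\Gamma_\ell$. Thus $T$ is a
clique tree.

Counting the empty word, we see that the $z^{(i)}$ take at most $b$ values.
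Hence some word $z$ equals $z^{(i)}$ for at least $2g$ indices $i$. As the
intervals are disjoint, $z$ has length $\ell-1$ for some $\ell\in[t]$. The
$\ell$th letter takes at least two values on each of these $2g$ intervals, and
it is non-decreasing along the vertices that begin with $z$. So by keeping
every second interval, we obtain $g$ intervals on which the $\ell$th letter
takes pairwise disjoint sets of values. Take a $g$-cycle of $G$ with one vertex
in each of them. Any two of its vertices split at $\ell$, so the map
$x\mapsto(x_\ell,\lambda_\ell(x))$ sends it to a $g$-cycle in $R$. This
contradicts Lemma~\ref{lem:labels}(a) and proves Item~1.

For Item~2 we use the following form of Tur\'an's theorem:
\begin{equation}\label{eq:turan}
\text{if }\alpha(J)\leq a\text{ and }y\geq2a,\text{ then any $y$ vertices of
$J$ span at least }\frac{y^2}{4a}\text{ edges.}
\end{equation}
For $S\subseteq[t]$ and $0\leq\ell\leq t$, let $L_\ell^S$ be the graph on
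$[m]^\ell$ whose edges are the linked pairs that split at a position outside
$S$. It depends only on $\Gamma_1,\dots,\Gamma_\ell$.

\begin{claim}\label{claim:linked}
With high probability, $\alpha(L_\ell^S)\leq m^{|S\cap[\ell]|+2\ell/s}$ for all
$S$ and $\ell$.
\end{claim}

\begin{proofclaim}
The number of pairs $(S,\ell)$ does not depend on $m$, so we may fix $S$ and
use induction on $\ell$. The graph $L_0^S$ has one vertex. For $\ell\geq1$,
condition on $\Gamma_1,\dots,\Gamma_{\ell-1}$ and assume the bound for
$\ell-1$. Form a graph $J$ on $[m]^\ell$ by blowing up each vertex of
$L_{\ell-1}^S$ to its $m$ one-letter extensions. These are made into an
independent set if $\ell\in S$ and into a clique otherwise. Then
\[
\alpha(J)\leq a:=m^{|S\cap[\ell]|+2(\ell-1)/s},
\]
and $L_\ell^S=J\cap\Gamma_\ell$ keeps each edge of $J$ independently with
probability $\rho$. Let $y=\lceil am^{2/s}\rceil$. By~\eqref{eq:turan}, the
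probability that $L_\ell^S$ has an independent set of size $y$ is at most
\[
m^{ty}\exp\left(-\frac{\rho y^2}{4a}\right)
\leq\left(m^te^{-m^{1/s}/4}\right)^y=o(1).\qedhere
\]
\end{proofclaim}

An \defn{$\ell$-bundle} is a set $X$ of $q$ vertices of $G$ with a common
prefix of length $\ell$, called its \defn{root}. The bundle is
\defn{$S$-rich} if $|\lambda_i(X)|\geq q_0$ for all $i\in[t]\setminus S$. By
Lemma~\ref{lem:labels}(b), every bundle is $S$-rich for some $S$ with
$|S|<16gs$. From now on let
\[
a=m^{17gs},\qquad y=m^{20gs}.
\]

\begin{claim}\label{claim:bundles}
With high probability, the following holds for all $\ell\in[t]$ and all $S$
with $|S|<16gs$. The union of any $y$ $S$-rich $\ell$-bundles with distinct
roots spans an edge of $G$.
\end{claim}

\begin{proofclaim}
Fix $\ell$ and $S$, and condition on $\Gamma_1,\dots,\Gamma_\ell$. By
Claim~\ref{claim:linked}, we may assume that
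$\alpha(L_\ell^S)\leq m^{16gs+2s}\leq a$. Fix $y$ bundles as in the statement,
and write $X_u$ for the one with root $u$. By~\eqref{eq:turan}, the roots span
at least $y^2/(4a)$ edges of $L_\ell^S$.

Let $uv$ be one of these edges, and let $i\notin S$ be the position at which
$u$ and $v$ split. The sets $\{u_i\}\times\lambda_i(X_u)$ and
$\{v_i\}\times\lambda_i(X_v)$ are disjoint and have size at least $q_0$. By
Lemma~\ref{lem:labels}(a), we can fix $x\in X_u$ and $x'\in X_v$ such that
$(x_i,\lambda_i(x))$ and $(x'_i,\lambda_i(x'))$ are adjacent in $R$. Since $u$
and $v$ are linked, $xx'$ is an edge of $G$ exactly when $x|_j$ and $x'|_j$ are
adjacent in $\Gamma_j$ for all $j>\ell$. This event has probability
$\rho^{t-\ell}\geq m^{-s}$. Different edges $uv$ involve different pairs in
each $\Gamma_j$, so these events are independent.

There are at most $m^{tqy}$ choices for the bundles. The probability that some
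choice spans no edge is thus at most
\[
m^{tqy}\exp\left(-\frac{m^{-s}y^2}{4a}\right)
=\exp\left(y\Bigl(tm^s\ln m-\tfrac14m^{3gs-s}\Bigr)\right)=o(1).\qedhere
\]
\end{proofclaim}

Assume the conclusion of Claim~\ref{claim:bundles}, and let $I$ be an
independent set of $G$ with $|I|\geq q$. Call a word \defn{heavy} if at least
$q$ vertices of $I$ begin with it. The empty word is heavy, and no word of
length $t$ is. Each heavy word of length $\ell\geq1$ is the root of an
$\ell$-bundle contained in $I$. There are at most $2^t$ choices for $S$, so
Claim~\ref{claim:bundles} shows that fewer than $2^ty$ words of length $\ell$
are heavy.

Assign each vertex of $I$ to its longest heavy prefix. A heavy word has $m$
one-letter extensions, and each non-heavy extension accounts for fewer than $q$
vertices. So each heavy word receives at most $mq$ vertices, and
\[
|I|\leq mq\,(1+t2^ty)<m^{21gs}.
\]
This proves Item~2.
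\end{proof}

We finish the section with the two statements that accompany
Theorem~\ref{thm:cycles}.

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
If $F$ is a forest, apply~\eqref{eq:forest} to $H$. Otherwise let $g$ be the
length of a cycle in $F$, and put $k=\lfloor j^{1/(g+1)}\rfloor$. Generate the
order by placing the vertices independently and uniformly in $[0,1]$, and cut
$[0,1]$ into $k$ equal parts. The probability that some sequence of $g$
distinct parts is followed by none of the $j$ copies of the cycle is at most
$k^g(1-k^{-g})^j\leq k^ge^{-k}=o(1)$. So $H$ is $(k,g)$-jumbled with
probability $1-o(1)$, and Theorem~\ref{thm:cycles} applies.
\end{proof}

\begin{thm}[Klazar and Marcus~\cite{KM}]\label{thm:KM}
Let $P\subseteq\mathbb{Z}^k$ be a finite set, no two points of which agree in
any coordinate. There is a constant $C$ such that every subset of $[N]^k$ of
size at least $CN^{k-1}$ contains the image of $P$ under some map
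$(\phi_1,\dots,\phi_k)$, where $\phi_i$ is a strictly increasing function on
the $i$th projection of $P$.
\end{thm}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let the intervals be $I_1<\dots<I_k$. After adding vertices and edges, we may
assume that each component of $H$ is a clique with one vertex in every
interval. After adding $k-1$ more such cliques, we may also assume that the
last vertex of $I_i$ is adjacent to the first vertex of $I_{i+1}$ for each
$i<k$. Written as increasing $k$-tuples, the components form a set $P$ as in
Theorem~\ref{thm:KM}.

Let $G$ be a graph on $[N]$ with $\alpha(G)<n$, where
$N\geq C'n^{\binom k2}$ and $C'$ is large in terms of $H$. In any set $U$ of at
least $4n$ vertices, at least half of the vertices have $|U|/(4n)$ or more
neighbors in $U$. Otherwise the greedy algorithm would find an independent set
of size $n$. Choosing vertices one at a time, each in the common neighborhood
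of the previous ones, we find at least
\[
\frac1{k!}\prod_{i=0}^{k-1}\frac{N}{2(4n)^i}\geq CN^{k-1}
\]
cliques of size $k$. Write them as increasing $k$-tuples and apply
Theorem~\ref{thm:KM}. We obtain a homomorphism from $H$ to $G$ that is
increasing on each $I_i$. It is also increasing on each component, so the image
of $I_i$ precedes that of $I_{i+1}$. Hence $G$ contains a copy of $H$.
\end{proof}

\section{Proof of Theorem~\ref{thm:degeneracy}}

A graph $Q$ is \defn{$k$-layered} if its vertices are partitioned into nonempty
layers $Q_1,\dots,Q_k$ and every edge joins two consecutive layers. A
\defn{descending path} is a path $v_kv_{k-1}\dots v_1$ with $v_i\in Q_i$ for
all $i$. If the edges of $Q$ are labelled by elements of $[D]$, the
\defn{trace} of such a path is its sequence of labels, an element of
$[D]^{k-1}$.

Suppose that the bottom layer $Q_1$ carries a linear order $<$. We call $Q$
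\defn{$D$-predictable} if there are a labelling $E(Q)\to[D]$ and a binary
relation $\tau$ on $[D]^{k-1}$ with the following property. Whenever two
descending paths start at the same vertex, have traces $\omega,\omega'$ and end
at $a,a'$ respectively,
\begin{equation}\label{eq:predict}
a<a'\quad\Longleftrightarrow\quad(\omega,\omega')\in\tau.
\end{equation}
We write $C=2^{D^{2k-2}}$ for the number of binary relations on $[D]^{k-1}$.

\begin{lem}\label{lem:reduction}
Suppose that some $k$-layered graph of maximum degree at most $\Delta$, with an
order on its bottom layer, is not $D$-predictable. Then $D(\Delta,k)>D$.
\end{lem}

\begin{lem}\label{lem:gadget}
Let $\Delta,k\geq3$, let $M$ be given by~\eqref{eq:M}, and let $D\geq2$ be an
integer with $\log D\leq M\log\Delta/(10^4k)$. Then a graph as in
Lemma~\ref{lem:reduction} exists.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:degeneracy}]
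Put $y=M\log\Delta/(10^4k)$. If $y<1$, use $D(\Delta,k)\geq\Delta$. Otherwise
the two lemmas give $D(\Delta,k)>\lfloor2^y\rfloor$, and so
$D(\Delta,k)\geq2^y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Let $Q$ be the given graph. We build an ordered graph $H$ on intervals
$I_1<\dots<I_k$, each divided into $(k+1)C$ consecutive \defn{blocks}. For
every sequence of $k$ blocks that lie in $k$ different intervals, $H$ has its
own copy of $Q$, with the $j$th layer placed in the $j$th block of the
sequence. These copies are vertex-disjoint. The order inside a block is
arbitrary, except that it agrees with $<$ on every copy of $Q_1$. Clearly
$\Delta(H)\leq\Delta$ and $\chi_<(H)\leq k$.

Let $G$ be any $D$-degenerate graph. We find an ordering of $G$ that avoids
$H$. Fix a linear order $\prec$ on $V(G)$ in which each vertex has at most $D$
earlier neighbors. For each vertex $v$, give the edges from $v$ to its earlier
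neighbors distinct labels from $[D]$. For $\omega\in[D]^{k-1}$, let $v\omega$
be the vertex reached from $v$ by moving $k-1$ times to an earlier neighbor
along edges with the labels listed in $\omega$, if this is possible. The
\defn{type} of $v$ is the relation
\[
\tau(v)=\{(\omega,\omega'):v\omega\text{ and }v\omega'\text{ exist, and }
v\omega\prec v\omega'\}.
\]
Order $V(G)$ so that the vertices of each type form an interval, and so that
the order inside each of these intervals is $\prec$.

Suppose that this ordering contains a copy of $H$, which we identify with $H$.
At most $C-1$ blocks contain vertices of two different types. So each $I_i$ has
more than $kC$ blocks of a single type, and therefore has $k$ blocks
$J_{i,1},\dots,J_{i,k}$ whose vertices all have the same type. Numbering them
from left to right, we have $J_{i,1}\prec\dots\prec J_{i,k}$.

We now use the greedy selection of~\cite[Lemma~3.4]{GL}. For $j=1,\dots,k$ in
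turn, let $\sigma(j)$ be the unused index $i$ for which the $\prec$-maximum of
$J_{i,j}$ is smallest. Then, with maxima and minima taken under $\prec$,
\[
\max J_{\sigma(j),j}\preceq\max J_{\sigma(j+1),j}\prec\min J_{\sigma(j+1),j+1}
\qquad(1\leq j<k).
\]
Consider the copy of $Q$ whose $j$th layer lies in $J_{\sigma(j),j}$ for every
$j$, with the edge labels inherited from $G$. Each step of a descending path
moves to a $\prec$-earlier vertex. Hence a descending path that starts at $v$
and has trace $\omega$ ends at $v\omega$. All vertices of the top layer have
the same type $\tau$, and $\prec$ agrees with $<$ on the bottom layer. So
\eqref{eq:predict} holds and $Q$ is $D$-predictable, a contradiction.
\end{proof}

It remains to construct an unpredictable graph. Its first $k-1$ layers consist
of many disjoint copies of a butterfly network, and its top layer joins these
copies at random.

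\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
Put $r=\lfloor\Delta/2\rfloor$, so that $\Delta\leq3r$. We need a
$(k-1)$-layered graph $B$ with the following properties:
\begin{enumerate}[label=(\alph*)]
\item every layer has $M$ vertices;
\item all degrees are at most $\Delta$, and degrees in the top layer $B_{k-1}$
are at most $\Delta-r$;
\item there is a descending path from each vertex of $B_{k-1}$ to each vertex
of $B_1$.
\end{enumerate}
For $\Delta\geq4$, let each layer be a copy of $[r]^{k-2}$. Join a vertex of
$B_i$ to a vertex of $B_{i+1}$ if they agree outside coordinate $i$. For
$\Delta=3$, let each layer be a copy of $[2]^{\lceil k/2\rceil-1}$. For odd
$i$, join a vertex of $B_i$ to a vertex of $B_{i+1}$ if they agree outside
coordinate $(i+1)/2$, and for even $i$, join them if they are equal. In both
cases (a)--(c) hold, and $e(B)\leq k\Delta M/2$. We identify $B_1$ with $[M]$.

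Let $L$ be sufficiently large in terms of $\Delta$, $k$ and $D$, and put
\[
\Sigma=[\Delta]^M,\qquad X=\Sigma^L,\qquad N=M|X|.
\]
For each $p\in[M]$, fix a linear order $<_p$ on $\Sigma$ in which an element
with smaller $p$th coordinate always comes first. Extend $<_p$
lexicographically to $X$.

Let $Q'$ be the disjoint union of copies $B^x$ of $B$, one for each $x\in X$,
and write $v^x$ for the copy of $v$ in $B^x$. Its layers $Q_1,\dots,Q_{k-1}$
have $N$ vertices each. Order the vertices $p^x$ of $Q_1$ first by $p$ and
then, for equal $p$, by the position of $x$ under $<_p$.

A \defn{random link} is a new vertex whose neighbors are generated as follows.
\begin{itemize}
\item Choose $v\in B_{k-1}$ and $\ell\in\{0,\dots,L-1\}$ uniformly, and then
choose $w\in\Sigma^\ell$ uniformly.
\item Choose a tuple $\pi=(\pi_1,\dots,\pi_M)$ of independent uniform
permutations of $[\Delta]$. For $i\in[\Delta]$, put
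$a_i=(\pi_1(i),\dots,\pi_M(i))\in\Sigma$.
\item Independently for each $i\in[\Delta]$, choose $x_i$ uniformly among the
elements of $X$ that begin with $wa_i$. Join the link to
$v^{x_1},\dots,v^{x_\Delta}$.
\end{itemize}
The $\Delta$ neighbors are distinct. Each $a_i$ is uniform on $\Sigma$, so each
neighbor is uniformly distributed on $Q_{k-1}$. By the choice of the orders,
\begin{equation}\label{eq:pi}
p^{x_i}<p^{x_j}\quad\Longleftrightarrow\quad\pi_p(i)<\pi_p(j)
\qquad(p\in[M],\ i,j\in[\Delta]).
\end{equation}

Let $\varphi\colon E(Q')\to[D]$ be a labelling, and let $\tau$ be a binary
relation on $[D]^{k-1}$. A link is \defn{consistent} with $(\varphi,\tau)$ if
its $\Delta$ edges can be labelled so that \eqref{eq:predict} holds for the
descending paths that start at the link.

\begin{claim}\label{claim:link}
For every fixed pair $(\varphi,\tau)$, a random link is consistent with
probability at most $\eta:=2D^\Delta/(\Delta!)^M$.
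\end{claim}

\begin{proofclaim}
Let $K=D^{e(B)}$, and let $\chi(x)\in[K]$ record the labelling that $\varphi$
induces on $B^x$. Suppose we know $v$, the values
$\chi(x_1),\dots,\chi(x_\Delta)$, and the labels of the $\Delta$ new edges. By
(c), for every $p$ and $i$ we then know the trace of a descending path from the
link to $p^{x_i}$. If \eqref{eq:predict} holds, these traces determine $\pi$
through~\eqref{eq:pi}. So there is a set
$\Pi(v,\chi(x_1),\dots,\chi(x_\Delta))$ of at most $D^\Delta$ tuples of
permutations, depending only on its arguments and on $\tau$, that contains
$\pi$ whenever the link is consistent.

For a sequence $u$ of at most $L$ elements of $\Sigma$, let
$\mu_u\in\mathbb{R}^K$ be the distribution of $\chi(x)$ when $x$ is uniform
among the elements of $X$ that begin with $u$. As $u$ runs through the prefixes
of a uniform element of $X$, the vectors $\mu_u$ form a martingale in the
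Euclidean unit ball. Its $L$ increments are orthogonal, so their expected
squared lengths sum to at most $1$. For each $i$, the step from $\mu_w$ to
$\mu_{wa_i}$ is distributed as a uniformly chosen increment. By the
Cauchy--Schwarz inequality,
\[
\E\|\mu_{wa_i}-\mu_w\|_1
\leq\bigl(K\,\E\|\mu_{wa_i}-\mu_w\|_2^2\bigr)^{1/2}\leq\sqrt{K/L}.
\]

Given $v,\ell,w$ and $\pi$, the values $\chi(x_i)$ are independent, with
distributions $\mu_{wa_i}$. Replace them by independent samples
$\chi_1,\dots,\chi_\Delta$ from $\mu_w$. This changes the probability that
$\pi\in\Pi$ by at most $\Delta\sqrt{K/L}$. After the replacement, $\pi$ is
independent of $(v,\chi_1,\dots,\chi_\Delta)$. The link is therefore consistent
with probability at most
\[
\frac{D^\Delta}{(\Delta!)^M}+\Delta\sqrt{K/L}.
\]
Since $K$ does not depend on $L$, this is at most $\eta$ for large $L$.
\end{proofclaim}

Add $z=\lfloor rN/(100\Delta)\rfloor\geq N/400$ independent random links to
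$Q'$. Put $W=M\Delta\log\Delta$. The assumptions on $D$ give
$k\Delta\log D\leq W/10^4$ and $W\geq10^4$. Using
$\Delta!\geq\Delta^{\Delta/2}$, we get
\[
\log(4\eta)\leq3+\frac{W}{10^4}-\frac W2\leq-\frac W4.
\]
By Claim~\ref{claim:link}, the probability that at least $z/2$ links are
consistent with a given pair $(\varphi,\tau)$ is at most
\[
2^z\eta^{z/2}=(4\eta)^{z/2}\leq2^{-WN/3200}.
\]
Since $N$ is large, the number of pairs $(\varphi,\tau)$ is at most
\[
D^{k\Delta N/2}\,C\leq D^{k\Delta N}\leq2^{WN/10^4}.
\]
So, with probability greater than $1/2$, every pair has fewer than $z/2$
consistent links.

Call a vertex of $Q_{k-1}$ \defn{overloaded} if it is adjacent to more than $r$
links. Fix a link and one of its neighbors. Each other link is adjacent to this
neighbor independently with probability $\Delta/N$, so the neighbor is
overloaded with probability at most
\[
\binom zr\left(\frac\Delta N\right)^r\leq\left(\frac e{100}\right)^r.
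\]
The expected number of links with an overloaded neighbor is thus at most
$3r(e/100)^rz\leq z/10$. By Markov's inequality, there are fewer than $z/2$
such links with probability at least $4/5$.

Fix an outcome for which both events hold. Delete the links that have an
overloaded neighbor, and let the remaining links form the layer $Q_k$. By (b),
the resulting $k$-layered graph $Q$ has maximum degree at most $\Delta$. Its
top layer has more than $z/2$ vertices, so no pair $(\varphi,\tau)$ is
consistent with all of them. Hence $Q$ is not $D$-predictable.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AKS} N.~Alon, M.~Krivelevich and B.~Sudakov, Tur\'an numbers of
bipartite graphs and related Ramsey-type questions, \emph{Combin. Probab.
Comput.} 12 (2003), 477--494.

\bibitem{AR} N.~Alon and V.~R\"odl, Sharp bounds for some multicolor Ramsey
numbers, \emph{Combinatorica} 25 (2005), 125--141.

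\bibitem{Balko} M.~Balko, A survey on ordered Ramsey numbers,
arXiv:2502.02155.

\bibitem{BCKK} M.~Balko, J.~Cibulka, K.~Kr\'al and J.~Kyn\v{c}l, Ramsey numbers
of ordered graphs, \emph{Electron. J. Combin.} 27 (2020), P1.16.

\bibitem{CMM} M.~Charikar, K.~Makarychev and Y.~Makarychev, On the advantage
over random for maximum acyclic subgraph, \emph{Proc. 48th IEEE FOCS} (2007),
625--633.

\bibitem{CFLS} D.~Conlon, J.~Fox, C.~Lee and B.~Sudakov, Ordered Ramsey
numbers, \emph{J. Combin. Theory Ser. B} 122 (2017), 353--383.

\bibitem{Erdos} P.~Erd\H{o}s, Graph theory and probability, \emph{Canad. J.
Math.} 11 (1959), 34--38.

\bibitem{FHW} J.~Fox, X.~He and Y.~Wigderson, Ramsey numbers of sparse
digraphs, \emph{Israel J. Math.} 263 (2024), 1--48.

\bibitem{GKL} L.~Gishboliner, A.~Kravtsov and X.~Li, Ordered trees with linear
off-diagonal Ramsey numbers, arXiv:2610.28299.

\bibitem{GL} L.~Gishboliner and X.~Li, Upper bounds for ordered Ramsey numbers
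of forests and bounded-degree graphs, arXiv:2609.38828.

\bibitem{JJMM} B.~Janzer, O.~Janzer, V.~Magnan and A.~Methuku, Tight general
bounds for the extremal numbers of 0--1 matrices, \emph{Int. Math. Res. Not.}
(2024).

\bibitem{KM} M.~Klazar and A.~Marcus, Extensions of the linear bound in the
F\"uredi--Hajnal conjecture, \emph{Adv. in Appl. Math.} 38 (2007), 258--266.

\bibitem{Li} X.~Li, Multicolor Ramsey numbers of ordered matchings,
arXiv:2609.08157.

\bibitem{NR} J.~Ne\v{s}et\v{r}il and V.~R\"odl, On a probabilistic
graph-theoretical method, \emph{Proc. Amer. Math. Soc.} 72 (1978), 417--421.

\bibitem{RW} V.~R\"odl and P.~Winkler, A Ramsey-type theorem for orderings of a
graph, \emph{SIAM J. Discrete Math.} 2 (1989), 402--406.

\end{thebibliography}

\end{document}
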